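\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\newtheorem{maincorollary}[mainresult]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Short proofs for algebraic solitons]{Short Proofs of Harmonicity and Existence for Algebraic Generalized Ricci Solitons}
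\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the Killing-form identity of Chen, Chen and Zhu, which detects harmonic torsion for algebraic generalized Ricci solitons on arbitrary metric Lie algebras. First, we remove the mean-curvature terms by one application of Cartan's formula to the Hodge Laplacian. Next, we obtain the sign from the Cauchy--Schwarz inequality for matrices, and the equality case from a property shared by all invariant three-forms. Finally, we reprove their theorem that the filiform algebra $\mathfrak m_2(n)$, $n\geq5$, carries a generalized nilsoliton exactly when $n\leq8$. A minimization argument and four linear identities replace the explicit metrics, the polynomial of degree seven and the interval arithmetic of the original proof.
\end{abstract}
\maketitle

\section{Introduction}

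The generalized Ricci flow deforms a Riemannian metric $g$ together with a closed three-form $H$, called the torsion, according to
\[
\frac{\partial g}{\partial t}=-2\Ric_g+\frac12H^2,\qquad
\frac{\partial H}{\partial t}=\Delta_gH.
\]
Here $H^2(X,Y)$ is obtained by fully contracting $\iota_XH$ with $\iota_YH$, and $\Delta_g=-(dd^*+d^*d)$. The book \cite{GaSt2021} develops this flow and its relation to generalized and Hermitian geometry.

On Lie groups, Fusi, Lafuente and Stanfield \cite{FuLaSt2024} introduced a class of self-similar solutions which extends the nilsolitons of Lauret \cite{La2001}. A metric Lie algebra $\g$ with a closed three-form $H$ is an \emph{algebraic generalized Ricci soliton} if
\begin{equation}\label{eq:soliton}
\left\{
\begin{aligned}
\Ric-\tfrac14H^2&=\lambda\Id+D,\\
\Delta H&=-2\lambda H+\rho(D)H
\end{aligned}
\right.
\end{equation}
for some $\lambda\in\R$ and some derivation $D$, where $\rho$ is the natural action on forms. If $\g$ is nilpotent, one speaks of a \emph{generalized nilsoliton}.

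The torsion is \emph{harmonic} when $d^*H=0$ as well. Question~7.12 of \cite{FuLaSt2024} asks whether this is automatic for generalized nilsolitons. Chen, Chen and Zhu \cite{ChChZh2026a} showed that it is, and Fusi, Lafuente and Stanfield \cite[Corollary~B]{FuLaSt2026} treated unimodular groups whose Killing form is positive semidefinite. Chen, Chen and Zhu \cite{ChChZh2026b} then found a criterion valid on every Lie algebra. Their proof that all expanding and steady algebraic solitons have harmonic torsion \cite{ChChZh2026c} uses this criterion as an input.

Our first purpose is to give a simpler proof of the criterion. Let $B$ be the Killing operator, $U$ the mean-curvature vector and $M$ the moment-map operator, all recalled in Section~\ref{sec:conventions}. Represent a two-form by $\alpha(X,Y)=\langle K_\alpha X,Y\rangle$, and put
\[
\mathcal Q(\alpha)=\frac16|d\alpha|^2-2\tr(K_\alpha^*K_\alpha M),
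\]
where $|\cdot|$ is the full-contraction norm.

\begin{mainresult}[{\cite[Theorem~3.3]{ChChZh2026b}}]\label{thm:A}
For every algebraic generalized Ricci soliton, the two-form $\eta=d^*H$ satisfies
\begin{equation}\label{eq:main}
\tr(K_\eta^*K_\eta B)=-\frac16|d\eta|^2-\mathcal Q(\eta)-\frac12\tr(K_\eta^*K_\eta H^2)-2|\iota_U\eta|^2\leq0.
\end{equation}
The left-hand side vanishes exactly when $H$ is harmonic.
\end{mainresult}

\begin{maincorollary}[\cite{ChChZh2026b}]\label{cor:B}
Suppose that $\tr(K_\alpha^*K_\alpha B)\geq0$ for all $\alpha\in d^*(\Lambda^3\g^*)$. Then every solution of \eqref{eq:soliton} has harmonic torsion. The hypothesis is satisfied if $B\geq0$, for instance if $\g$ is completely solvable.
\end{maincorollary}

We keep the plan of \cite{ChChZh2026a,ChChZh2026b}, which is to pair $\eta$ with an equation that it satisfies \cite[equation~(53)]{FuLaSt2024}. The work needed to carry it out is reduced in three places.
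\begin{enumerate}
\item The proof in \cite{ChChZh2026b} varies the codifferential with respect to the bracket, and then evaluates the contribution of $U$ through a chain of pairings. We work with the whole Laplacian instead. It differs from the Chevalley--Eilenberg Laplacian by the Lie derivative along $U$, as in the familiar formula for a weighted Hodge Laplacian. The symmetric part of this term cancels the mean-curvature part of $\Ric$, and \eqref{eq:main} follows from one inner product.
\item The inequality $\mathcal Q\geq0$ was proved with a normal form of $K_\alpha$ in \cite[Lemma~3.1]{ChChZh2026a}, and with insertion and permutation operators on three-tensors in \cite[Lemma~3.1]{ChChZh2026b}. We recover the formula of the latter by writing down two traces.
\item The equality case in \cite{ChChZh2026b} combines the vanishing of two terms with a further adjointness computation. We show that $\tr(K_\eta^*K_\eta H^2)>0$ whenever $\eta\neq0$, for any three-form $H$ at all.
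\end{enumerate}

We then turn to the classification that concludes \cite{ChChZh2026b}. For $n\geq5$, let $\mathfrak m_2(n)$ be the Lie algebra with basis $E_1,\ldots,E_n$ whose only nonzero brackets, up to skew-symmetry, are
\begin{equation}\label{eq:m2}
[E_1,E_i]=E_{i+1}\quad(2\leq i\leq n-1),\qquad [E_2,E_j]=E_{j+2}\quad(3\leq j\leq n-2).
\end{equation}

\begin{mainresult}[{\cite[Theorem~7.9]{ChChZh2026b}}]\label{thm:C}
If $5\leq n\leq8$, then $\mathfrak m_2(n)$ carries a generalized nilsoliton with $H\neq0$. If $n\geq9$, then it carries no generalized nilsoliton.
\end{mainresult}

The original existence proof solves the nonlinear equations separately in each dimension. For $n=8$, it needs a root of a polynomial of degree seven and interval estimates for nine parameters. We minimize one function over the metric and over the representative of the class $[H]$ at the same time. What remains to be checked is one linear identity in each dimension. Convex geometry of weights is a standard tool for classical nilsolitons \cite{Ni2008,Pa2010,Ni2011}, and \cite[Theorem~4.6]{ChChZh2026b} adapts it to a fixed three-form whose monomials are individually harmonic. Letting the representative vary, by the $B$-fields of \cite{FuLaSt2024}, produces harmonicity instead of assuming it. For nonexistence, we follow the spectral obstruction of \cite[Proposition~6.2]{ChChZh2026b}. A variant of it reduces the case $n=9$ to four linear equations. We do not revisit the three-step examples or the central-quotient obstruction of that paper.

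The paper is arranged as follows. Section~\ref{sec:conventions} lists the standard formulas that we use. Section~\ref{sec:harmonicity} contains the entire proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:B}. In Section~\ref{sec:weights}, we derive an existence criterion and an obstruction from one formula for the diagonal of $\Ric-\frac14H^2$. They are applied in Section~\ref{sec:filiform} to prove Theorem~\ref{thm:C}.

\section{Notation and standard formulas}\label{sec:conventions}

In this section, we set up the notation and state the general facts about left-invariant geometry on which the proofs rely.

Let $(\g,\langle\cdot,\cdot\rangle)$ be a finite-dimensional real metric Lie algebra with orthonormal basis $\{e_i\}$, and put $A_i=\ad_{e_i}$. All tensors are left-invariant. Define $U$ and $B$ by $\langle U,X\rangle=\tr\ad_X$ and $\langle BX,Y\rangle=\tr(\ad_X\ad_Y)$. For an endomorphism $A$, write $A^*$ for its adjoint, $\Sym A=(A+A^*)/2$ and $|A|^2=\tr(A^*A)$. The exterior inner product of $p$-forms is denoted by $(\cdot,\cdot)$, so that $|\omega|^2=p!\,(\omega,\omega)$. We regard $H^2$ as the operator with $\langle H^2X,X\rangle=|\iota_XH|^2$, and abbreviate $R=\Ric-\frac14H^2$. The derivation $D=R-\lambda\Id$ in \eqref{eq:soliton} is self-adjoint.

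Endomorphisms act on forms by $(\rho(A)\omega)(X_1,\ldots,X_p)=-\sum_r\omega(X_1,\ldots,AX_r,\ldots,X_p)$, and $\rho(A)^*=\rho(A^*)$. For a two-form $\alpha$,
\begin{equation}\label{eq:pairing}
(\rho(A)\alpha,\alpha)=-\sum_{i,j}\alpha(Ae_i,e_j)\,\alpha(e_i,e_j)=-\tr(K_\alpha^*K_\alpha\Sym A).
\end{equation}

Let $d^\dagger$ be the adjoint of the Chevalley--Eilenberg differential $d$ for $(\cdot,\cdot)$, and let $\nabla$ be the Levi-Civita connection. Besides Cartan's formula $d\iota_X+\iota_Xd=\rho(\ad_X)$, we need the usual expressions for the Riemannian codifferential (see \cite[equation~(4)]{FuLaSt2026}) and the Ricci operator \cite[Corollary~7.38]{Be1987}:
\begin{gather}
d^*=-\sum_i\iota_{e_i}\nabla_{e_i}=d^\dagger+\iota_U,\label{eq:codiff}\\
\Ric=M-\frac12B-\Sym(\ad_U),\qquad M=\sum_i\Bigl(\frac14A_iA_i^*-\frac12A_i^*A_i\Bigr).\label{eq:ricci}
\end{gather}

\section{The harmonicity criterion}\label{sec:harmonicity}

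In this section, we determine the signs of two terms in \eqref{eq:main}, and then prove Theorem~\ref{thm:A}. The two lemmas do not involve the soliton equations.

\begin{lemma}\label{lem:Q}
Every two-form $\alpha$ satisfies $\mathcal Q(\alpha)\geq0$.
\end{lemma}

\begin{proof}
Put $K=K_\alpha$ and $T_{ijk}=\alpha([e_i,e_j],e_k)=\langle KA_ie_j,e_k\rangle$. The components of $d\alpha$ are $-(T_{ijk}+T_{jki}+T_{kij})$, and $T_{kij}=-T_{ikj}$. Hence
\[
\frac16|d\alpha|^2=\sum_{i,j,k}\Bigl(\frac12T_{ijk}^2-T_{ijk}T_{ikj}\Bigr)=\sum_i\Bigl(\frac12|KA_i|^2-\tr\bigl((A_iK)^2\bigr)\Bigr).
\]
By \eqref{eq:ricci} and $K^*=-K$, we also have $-2\tr(K^*KM)=\sum_i\bigl(|A_iK|^2-\frac12|KA_i|^2\bigr)$. Adding, we get $\mathcal Q(\alpha)=\sum_i\bigl(|A_iK|^2-\tr((A_iK)^2)\bigr)$. Each summand is nonnegative by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:H}
Let $H$ be any three-form and $\eta=d^*H$. If $\eta\neq0$, then $\tr(K_\eta^*K_\eta H^2)>0$.
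\end{lemma}

\begin{proof}
Put $K=K_\eta$. The trace equals $\sum_i|\iota_{Ke_i}H|^2\geq0$. Suppose that it is zero, so that $H$ vanishes as soon as one argument lies in $\im K$. For $X,Y\in\im K$, formula \eqref{eq:codiff} gives
\[
\langle KX,Y\rangle=\sum_i\bigl(H(\nabla_{e_i}e_i,X,Y)+H(e_i,\nabla_{e_i}X,Y)+H(e_i,X,\nabla_{e_i}Y)\bigr)=0,
\]
because each term contains $X$ or $Y$. Taking $Y=KX$ shows that $K^*K=-K^2=0$. Thus $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
As $D$ is a self-adjoint derivation, $\rho(D)$ commutes with $d$ and hence with $d^\dagger$. It also commutes with $\iota_U$, since $\langle DU,X\rangle=\tr\ad_{DX}=\tr[D,\ad_X]=0$. So both $\rho(D)$ and $\Delta$ commute with $d^*$, and applying $d^*$ to the torsion equation gives
\[
\Delta\eta=-2\lambda\eta+\rho(D)\eta=\rho(R)\eta.
\]
By \eqref{eq:codiff} and Cartan's formula, $-\Delta=dd^\dagger+d^\dagger d+\rho(\ad_U)$. Therefore
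\begin{equation}\label{eq:key}
\bigl(dd^\dagger+d^\dagger d+\rho(R+\ad_U)\bigr)\eta=0,\qquad\text{where}\quad
\Sym(R+\ad_U)=M-\frac12B-\frac14H^2
\end{equation}
by \eqref{eq:ricci}. Moreover, $d^\dagger\eta=-\iota_U\eta$, because $(d^*)^2=0$. Pairing \eqref{eq:key} with $2\eta$ and using \eqref{eq:pairing}, we find
\[
2|\iota_U\eta|^2+\frac13|d\eta|^2-\tr\Bigl(K_\eta^*K_\eta\bigl(2M-B-\tfrac12H^2\bigr)\Bigr)=0.
\]
This is the identity in \eqref{eq:main}. Its right-hand side is zero if $\eta=0$, and is strictly negative otherwise by Lemmas~\ref{lem:Q} and~\ref{lem:H}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Take $\alpha=\eta$ and apply Theorem~\ref{thm:A}. If $B\geq0$, then $\tr(K_\alpha^*K_\alpha B)=\sum_i\langle BK_\alpha e_i,K_\alpha e_i\rangle\geq0$. If $\g$ is completely solvable, then every $\ad_X$ has real eigenvalues, so $\langle BX,X\rangle=\tr(\ad_X^2)\geq0$.
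\end{proof}

\section{Weights and generalized nilsolitons}\label{sec:weights}

In this section, we express the diagonal of $R$ as a nonnegative combination of weights. We use this expression first to produce solitons and then to exclude them.

Let $\n$ be nilpotent of dimension $n$, so that $U=0$, $B=0$ and $\Ric=M$. By Corollary~\ref{cor:B}, the conditions for a generalized nilsoliton are equivalent to
\begin{equation}\label{eq:reduced}
dH=0,\qquad d^\dagger H=0,\qquad R=\lambda\Id+D,\qquad\rho(D)H=2\lambda H,
\end{equation}
with $D$ a derivation. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $\R^n$. Define the \emph{weights} $\gamma_{ij}^l=\varepsilon_l-\varepsilon_i-\varepsilon_j$ and $\beta_I=-\sum_{i\in I}\varepsilon_i$, where $I$ is an increasing triple of indices. In an orthonormal basis, write $[e_i,e_j]=\sum_lc_{ij}^le_l$ and $H=\sum_Ih_Ie^I$. Formula \eqref{eq:ricci} and the equality $(H^2)_{ll}=2\sum_{I\ni l}h_I^2$ give
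\begin{equation}\label{eq:diagonal}
2(R_{11},\ldots,R_{nn})=\sum_{i<j}\sum_l(c_{ij}^l)^2\gamma_{ij}^l+\sum_Ih_I^2\beta_I.
\end{equation}

For the existence criterion, assume that $\n$ has a basis with $[E_i,E_j]=b_{ij}E_{i+j}$, where $b_{ij}=0$ if $i+j>n$. Then $\phi E_i=iE_i$ defines a derivation. We shorten $\gamma_{ij}^{i+j}$ to $\gamma_{ij}$. Let $\Lambda^p_q$ be the span of the monomials $E^{i_1\cdots i_p}=E^{i_1}\wedge\cdots\wedge E^{i_p}$ with $i_1+\cdots+i_p=q$. Note that $d\Lambda^p_q\subset\Lambda^{p+1}_q$.

\begin{definition}
Let $H_0\in\Lambda^3_q$ be closed. A triple $I$ is \emph{rigid} if $E^I$ has nonzero coefficient in $H_0$ and zero coefficient in every exact three-form. The \emph{admissible weights} are the $\beta_I$ with $I$ rigid and the $\gamma_{ij}$ with $b_{ij}\neq0$.
\end{definition}

\begin{proposition}\label{prop:existence}
Let $H_0\in\Lambda^3_q$ be closed, and put $\xi=(2-q,4-q,\ldots,2n-q)$. Suppose that $\xi=\sum_px_p\Gamma_p$ with all $x_p>0$, where the $\Gamma_p$ are distinct admissible weights spanning $\R^n$. Then $\n$ carries a generalized nilsoliton with torsion cohomologous to $H_0$.
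\end{proposition}

\begin{proof}
For $a\in\R^n$ and $H=\sum_IH_IE^I$ in the affine space $H_0+d\Lambda^2_q$, set
\[
F(a,H)=\sum_{i<j}b_{ij}^2\exp(\gamma_{ij}\cdot a)+\sum_IH_I^2\exp(\beta_I\cdot a)-\xi\cdot a.
\]
By admissibility, the coefficient $m_p$ of $\exp(\Gamma_p\cdot a)$ is positive and does not depend on $H$. Discarding the other exponentials, we obtain
\[
F(a,H)\geq\sum_p\bigl(m_p\exp(\Gamma_p\cdot a)-x_p\,\Gamma_p\cdot a\bigr).
\]
Each function $s\mapsto m_p\exp(s)-x_ps$ is bounded below and tends to $+\infty$ as $|s|\to\infty$. Since the $\Gamma_p$ span, $a$ is bounded on every sublevel set of $F$, and then so is $H$. Thus $F$ attains its minimum at some $(a,H)$.

Choose the metric in which $e_i=\exp(-a_i/2)E_i$ is an orthonormal basis. The summands of the two sums in $F$ are then the squares $(c_{ij}^{i+j})^2$ and $h_I^2$. In particular, the second sum is $(H,H)$, so minimality in $H$ gives $H\perp d\Lambda^2_q$. The spaces $\Lambda^3_s$ are mutually orthogonal, and hence $d^\dagger H=0$. By \eqref{eq:diagonal}, minimality in $a$ gives $2(R_{11},\ldots,R_{nn})=\xi$.

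The operator $R$ is diagonal. Indeed, $A_i$ maps each $e_j$ to a multiple of $e_{i+j}$, so $A_i^*A_i$ and $A_iA_i^*$ are diagonal, and the forms $\iota_{e_i}H\in\Lambda^2_{q-i}$ are mutually orthogonal. It follows that $R=-\frac q2\Id+\phi$. Since $\rho(\phi)H=-qH$, the system \eqref{eq:reduced} holds with $\lambda=-q/2$ and $D=\phi$.
\end{proof}

For the obstruction, we pair \eqref{eq:diagonal} with a vector that is nonnegative on all the weights present. A cone condition of this kind appears for classical nilsolitons in \cite[Lemma~1]{Ni2006}. The case $k=3$ below is the inequality of \cite[Proposition~6.2]{ChChZh2026b}.

\begin{proposition}\label{prop:obstruction}
Let $\n$ be nilpotent, with $W=[\n,\n]$ abelian and nonzero. Given a generalized nilsoliton on $\n$, put $c=-\lambda$ and
\[
\Phi_k=2c\bigl(\tr(D|_W)-c\dim W\bigr)-k\bigl(\tr(D^2)-c\tr D\bigr).
\]
Then $c>0$ and $\Phi_3>0$. If $H$ restricts to zero on $W$, then also $\Phi_2>0$.
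\end{proposition}

\begin{proof}
Since $D$ is self-adjoint and preserves $W$, it has an orthonormal eigenbasis $\{e_i\}$ whose members lie in $W$ or in $W^\perp$. Let $\delta\in\R^n$ list the eigenvalues, and let $\one=(1,\ldots,1)$. The left-hand side of \eqref{eq:diagonal} is $2v$ with $v=\delta-c\one$.

We consider only the weights that occur in \eqref{eq:diagonal} with nonzero coefficient. The derivation rule and \eqref{eq:reduced} give $\delta\cdot\gamma_{ij}^l=0$ and $\delta\cdot\beta_I=-2c$. Also $\one\cdot\gamma_{ij}^l=-1$ and $\one\cdot\beta_I=-3$, so $v$ has inner product $c$ with every weight. Pairing \eqref{eq:diagonal} with $\one$ shows that $v\neq0$, and pairing it with $v$ then shows that $c>0$.

Put $w=\sum_{e_i\in W}\varepsilon_i$ and $\psi=2cw-k\delta$, so that $\Phi_k=\psi\cdot v$. We have
\[
\psi\cdot\beta_I=2c\bigl(k-\#\{i\in I:e_i\in W\}\bigr),\qquad \psi\cdot\gamma_{ij}^l=2c(1-w_i-w_j).
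\]
The first number is nonnegative for $k=3$, and for $k=2$ if $H|_W=0$. The second is nonnegative because $W$ is abelian. It is positive for at least one weight, because $W^\perp$ generates the nonabelian nilpotent algebra $\n$, and so $[W^\perp,W^\perp]\neq0$. Pairing \eqref{eq:diagonal} with $\psi$ finishes the proof.
\end{proof}

\section{Application to the filiform algebras \texorpdfstring{$\mathfrak m_2(n)$}{m2(n)}}\label{sec:filiform}

In this section, we prove the two halves of Theorem~\ref{thm:C}. We use twice the following observation. If $a\in\R^n$ is orthogonal to $\gamma_{12},\ldots,\gamma_{1,n-1}$ and to some $\gamma_{2j}$ with $3\leq j\leq n-2$, then
\begin{equation}\label{eq:linear}
a=a_1(1,2,\ldots,n).
\end{equation}
Indeed, $a_{i+1}=a_i+a_1$ for $i\geq2$, and $a_2=a_{j+2}-a_j=2a_1$.

\begin{proposition}\label{prop:m2-existence}
For $5\leq n\leq8$, there is a generalized nilsoliton on $\mathfrak m_2(n)$ with $H\neq0$.
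\end{proposition}

\begin{proof}
The structure equations are $dE^1=dE^2=0$, $dE^3=-E^{12}$, $dE^4=-E^{13}$, and $dE^k=-E^{1,k-1}-E^{2,k-2}$ for $k\geq5$. They yield
\begin{gather*}
dE^{145}=dE^{235}=-E^{1234},\\
dE^{156}=E^{1236}-E^{1245},\qquad dE^{246}=-E^{1236}-E^{1245},\qquad dE^{345}=-E^{1245},\\
dE^{168}=E^{1248},\qquad dE^{267}=-E^{1257},\qquad dE^{456}=E^{2346}-E^{1356},\\
dE^{348}=-E^{1248}-E^{1347}-E^{2346},\qquad dE^{357}=-E^{1257}-E^{1347}-E^{1356}.
\end{gather*}
Hence the following forms are closed. The last one is taken from \cite[Proposition~7.6]{ChChZh2026b}.
\[
\begin{array}{llll}
\hline
n&q&H_0&\text{rigid triples used}\\
\hline
5&10&E^{145}-E^{235}&145,\ 235\\
6&10&E^{145}-E^{235}&235\\
7&12&E^{156}+E^{246}-2E^{345}&345\\
8&15&E^{168}+E^{267}+E^{348}-E^{357}+E^{456}&348\\
\hline
\end{array}
\]
To see that the listed triples are rigid, evaluate $d\alpha$ on the corresponding basis vectors. For $n=7,8$, these vectors commute. For $n=5,6$, their only nonzero bracket is $\pm E_5$, and it contributes $\pm\alpha(E_5,E_5)=0$.

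Comparing coordinates, we have
\begin{alignat*}{2}
n=5:&\quad&\tfrac12\xi&=\gamma_{12}+\gamma_{13}+\gamma_{14}+\gamma_{23}+\beta_{145}+\beta_{235},\\
n=6:&&\tfrac52\xi&=4\gamma_{12}+3\gamma_{13}+8\gamma_{14}+5\gamma_{15}+4\gamma_{23}+7\beta_{235},\\
n=7:&&\tfrac32\xi&=6\gamma_{12}+2\gamma_{13}+\gamma_{14}+3\gamma_{15}+3\gamma_{16}+6\gamma_{23}+7\beta_{345},\\
n=8:&&5\xi&=12\gamma_{12}+13\gamma_{13}+4\gamma_{14}+29\gamma_{15}+\gamma_{16}+6\gamma_{17}+43\gamma_{26}+44\beta_{348}.
\end{alignat*}
In each line the weights span $\R^n$, by \eqref{eq:linear} and because $\beta_I\cdot(1,\ldots,n)=-q\neq0$. So Proposition~\ref{prop:existence} applies. The resulting torsion is nonzero, since it has the same rigid coefficients as $H_0$.
\end{proof}

\begin{proposition}\label{prop:m2-nonexistence}
For $n\geq9$, there is no generalized nilsoliton on $\mathfrak m_2(n)$.
\end{proposition}

\begin{proof}
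Suppose that there is one, with derivation $D$ and $c=-\lambda$. Put $\n_i=\operatorname{span}\{E_i,\ldots,E_n\}$, so that $[\n_i,\n_j]\subset\n_{i+j}$ and the derived algebra $W=\n_3$ is abelian. The ideals $\n_i$ with $i\geq3$ belong to the lower central series, and $\n_2=\{X:[X,\n_3]\subset\n_5\}$. Thus $D$ preserves every $\n_i$. It is therefore triangular, and its diagonal part is again a derivation. By \eqref{eq:linear}, its diagonal is $t(1,\ldots,n)$ for some $t\in\R$. With $T=n(n+1)/2$ and $S=n(n+1)(2n+1)/6$, we get
\[
\Phi_k=-2(n-2)c^2+\bigl((k+2)T-6\bigr)ct-kSt^2.
\]
The discriminant of the quadratic form $\Phi_3$ is
\[
(5T-6)^2-24(n-2)S=\tfrac14\bigl(n^3(66-7n)-15n^2-88n+144\bigr).
\]
For $n\geq10$ this is negative, so $\Phi_3\leq0$, contrary to Proposition~\ref{prop:obstruction}.

Now let $n=9$. Then
\[
\Phi_2=-14c^2+174ct-570t^2,\qquad \Phi_3=-(2c-15t)(7c-57t).
\]
As $\Phi_2$ has negative discriminant, Proposition~\ref{prop:obstruction} forces $H|_W\neq0$. The equation $\rho(D)H=-2cH$ then shows that $2c>0$ is a sum of three eigenvalues of $D$. Hence $t\neq0$ and $2c=qt$ with $q$ an integer. The inequality $\Phi_3>0$ becomes $15<q<114/7$, so $q=16$.

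The eigenvalues of $D$ are distinct, so we may replace each $E_i$ by the eigenvector lying in $E_i+\n_{i+1}$. The relations \eqref{eq:m2} are unchanged, because the new bracket $[E_i,E_j]$ lies in the $t(i+j)$-eigenspace and agrees with the old one modulo $\n_{i+j+1}$. In the new basis, $H_{ijk}=H(E_i,E_j,E_k)$ vanishes unless $i+j+k=16$. So $H|_W$ is determined by $H_{349}$, $H_{358}$, $H_{367}$ and $H_{457}$. Evaluating $dH=0$ on the basis vectors with indices $1456$, $1357$, $2356$ and $1348$ gives, in turn,
\[
H_{457}=0,\qquad H_{457}+H_{367}+H_{358}=0,\qquad H_{358}-H_{367}=0,\qquad H_{358}+H_{349}=0.
\]
Thus $H|_W=0$, a contradiction.
\end{proof}

Propositions~\ref{prop:m2-existence} and~\ref{prop:m2-nonexistence} together prove Theorem~\ref{thm:C}.

\begin{thebibliography}{99}

\bibitem{Be1987}
A.~L. Besse, \emph{Einstein Manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem{ChChZh2026a}
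H.~Chen, Z.~Chen and F.~Zhu, \emph{Harmonic torsion of generalized nilsolitons on nilpotent Lie groups}, arXiv:2608.21971.

\bibitem{ChChZh2026b}
H.~Chen, Z.~Chen and F.~Zhu, \emph{Harmonicity and existence of algebraic generalized Ricci solitons}, arXiv:2609.16029.

\bibitem{ChChZh2026c}
H.~Chen, Z.~Chen and F.~Zhu, \emph{Harmonic torsion of algebraic generalized Ricci solitons and the structure of solvable extensions}, arXiv:2610.08859.

\bibitem{FuLaSt2024}
E.~Fusi, R.~A. Lafuente and J.~Stanfield, \emph{The homogeneous generalized Ricci flow}, arXiv:2404.15749.

\bibitem{FuLaSt2026}
E.~Fusi, R.~A. Lafuente and J.~Stanfield, \emph{Homogeneous generalized Ricci flows II}, arXiv:2608.25619.

\bibitem{GaSt2021}
M.~Garcia-Fernandez and J.~Streets, \emph{Generalized Ricci Flow}, University Lecture Series, vol.~76, American Mathematical Society, Providence, RI, 2021.

\bibitem{La2001}
J.~Lauret, \emph{Ricci soliton homogeneous nilmanifolds}, Math. Ann. \textbf{319} (2001), 715--733.

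\bibitem{Ni2006}
Y.~Nikolayevsky, \emph{Einstein solvmanifolds with free nilradical}, arXiv:math/0610020.

\bibitem{Ni2008}
Y.~Nikolayevsky, \emph{Einstein solvmanifolds with a simple Einstein derivation}, Geom. Dedicata \textbf{135} (2008), 87--102.

\bibitem{Ni2011}
Y.~Nikolayevsky, \emph{Einstein solvmanifolds and the pre-Einstein derivation}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3935--3958.

\bibitem{Pa2010}
T.~L. Payne, \emph{The existence of soliton metrics for nilpotent Lie groups}, Geom. Dedicata \textbf{145} (2010), 71--88.

\end{thebibliography}

\end{document}
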